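# Weierstrass models with an Enriques involution

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all equisingular families of Weierstrass $K3$ surfaces that contain a surface with an Enriques involution. The involution need not preserve the elliptic fibration. The condition is that the collapsed cycles have rank at most 16 and split, together with the Mordell–Weil torsion, into two identical halves, with exactly two exceptions. This gives 122 families, and the surfaces with an Enriques involution are dense in each. In 74 families the involution can coexist with an arbitrarily small fibre. In the other 48 it keeps the surface away from the F-theory limit. The model with constant $\tau$ and four $D_4$ singularities has an Enriques involution precisely when its two tori are isogenous.

## 1 Introduction

Free quotients of $K3$ are among the basic ingredients of string compactifications with reduced supersymmetry (see e.g. [2–4]). In F-theory, the $K3$ surface is given by a Weierstrass model

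$$Z:\quad y^2=x^3+f_8(t)\,x+g_{12}(t),$$

whose A-D-E singularities determine the gauge group. It is therefore natural to ask for which gauge groups $Z$ can have an *Enriques involution*. By this we mean a holomorphic involution of the possibly singular surface $Z$ without fixed points.

Braun, Ebert, Hebecker and Valandro [1] studied this question for constant $\tau$. They embedded the collapsed cycles of $T^4/\mathbb Z_2$ and of the $D_4^{\oplus4}$ model into the $K3$ lattice by means of Wilson lines. They concluded that the standard Weierstrass model admits the involution only in the F-theory limit.

In the mathematical literature, Kondō [5] and Hulek and Schütt [6] constructed fibre-preserving Enriques involutions by base change (see [7] for later developments). These act on the resolved surface and descend to $Z$ only if they preserve the set of collapsed cycles. The known criteria for a $K3$ surface to cover an Enriques surface [8] also concern the resolution. Shimada classified the singularities of Weierstrass models [9, 10] and, separately, those of Enriques surfaces [11]. These results do not decide when one singular surface carries both structures.

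Our central result settles this question family by family. Let $R$ be the root lattice of collapsed cycles, and let $G\subset R^*/R$ be the Mordell–Weil torsion. We call $(R,G)$, taken up to automorphisms of the Dynkin diagram, the *type* of $Z$. A type is *symmetric* if the diagram has an involution that preserves $G$ and maps no connected component to itself.

**Theorem 1.** *For a connected equisingular family of Weierstrass models of type $(R,G)$, the following are equivalent:*

*(a) Some member has an Enriques involution.*

*(b) The members with an Enriques involution are dense in the analytic topology.*

*(c) The type is symmetric, $\operatorname{rk}R\le16$, and the type is neither $(2D_4+4A_2,\,0)$ nor $(4A_3+2A_2,\,0)$.*

*Including the smooth model, exactly 122 types satisfy (c). They have 88 different root lattices.*

Our second result describes the role of the F-theory limit. We write $F$ for the fibre and $\sigma$ for the zero section.

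**Theorem 2.** *(a) An Enriques involution that fixes a Kähler class $j$ with $(j\cdot F)^2<2\operatorname{Vol}(Z)$ preserves the fibration. No Enriques involution fixes a Kähler class of the form $bF+f\sigma$.*

*(b) The models with a fibre-preserving Enriques involution form a dense subset of the double covers of rational Weierstrass surfaces branched along two smooth fibres. This holds type by type, and exactly 74 types occur.*

The obstruction of [1] for $j=bF+f\sigma$ thus extends to every Weierstrass model. However, it restricts the Kähler class, and the surface itself can still have an Enriques involution. This happens on a dense subset of the very family considered in [1].

In Sect. 2 we study root sublattices of the Enriques lattice. Sect. 3 describes the moduli space and shows that (a) implies (c) in Theorem 1.

In Sect. 4 we embed the collapsed cycles of every admissible type symmetrically into the $K3$ lattice, extending the Wilson-line construction of [1].

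Sect. 5 contains the main step. We show that any such embedding can be made holomorphic on a dense set of Weierstrass models, so that (c) implies (b).

In Sect. 6 we prove Theorem 2 and treat the case of constant $\tau$. The 122 types are enumerated in the appendix.

## 2 The lattice $E_{10}$ and its root sublattices

Root lattices are taken to be negative definite. For a lattice $M$, we denote by $\ell(M)$ the minimal number of generators of $M^*/M$.

The lattice $E_{10}=U\oplus E_8$ has a basis of roots. Its diagram is a chain of nodes $1,\dots,9$, with a node $0$ attached to node $3$. A root lattice embeds primitively into $E_{10}$ if and only if its Dynkin diagram is a subdiagram of this one [11, Sect. 1]. In rank $r$, such an embedding requires $\ell\le10-r$. This condition is almost sufficient.

**Lemma 1.** *A root lattice $M$ of rank $r\le8$ with $\ell(M)\le10-r$ embeds primitively into $E_{10}$ if and only if it is neither $D_4+2A_2$ nor $2A_3+A_2$.*

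*Proof.* Of the 39 root lattices of rank 8, there are 23 with $\ell\le2$. The following 21 are obtained by deleting the indicated nodes:

| $M$ | nodes | $M$ | nodes | $M$ | nodes |
|---|---|---|---|---|---|
| $E_8$ | 8, 9 | $D_6+A_2$ | 1, 7 | $A_6+2A_1$ | 1, 3 |
| $D_8$ | 1, 9 | $A_6+A_2$ | 0, 7 | $D_5+A_2+A_1$ | 5, 7 |
| $A_8$ | 0, 9 | $D_5+A_3$ | 1, 6 | $A_5+A_2+A_1$ | 3, 4 |
| $E_7+A_1$ | 7, 9 | $A_5+A_3$ | 0, 6 | $A_4+A_3+A_1$ | 4, 6 |
| $D_7+A_1$ | 1, 8 | $D_4+A_4$ | 1, 5 | $A_4+2A_2$ | 4, 7 |
| $A_7+A_1$ | 0, 8 | $2A_4$ | 0, 5 | $A_4+A_2+2A_1$ | 3, 5 |
| $E_6+A_2$ | 6, 9 | $E_6+2A_1$ | 6, 8 | $A_3+2A_2+A_1$ | 3, 6 |

The remaining two are not subdiagrams. A component $D_4$ forces us to delete nodes 1 and 5, which leaves $D_4+A_4$. For $2A_3+A_2$ we must delete one of the nodes $0,2,3,4$. This leaves $A_9$, $A_1+A_8$, $A_1+A_2+A_6$ or $A_4+A_5$, and no further deletion gives $2A_3+A_2$.

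Now let $r\le7$. If $\ell<10-r$, the embedding exists by [12, Cor. 1.12.3]. The lattices with $\ell=10-r$ are

$$\begin{gathered}5A_1,\quad A_2+4A_1,\quad A_3+3A_1,\quad D_4+2A_1,\quad A_5+2A_1,\quad A_4+3A_1,\quad 2A_3+A_1,\\ A_3+A_2+2A_1,\quad 2A_2+3A_1,\quad 3A_2+A_1,\quad D_4+A_3,\quad D_4+A_2+A_1,\quad D_5+2A_1,\quad D_6+A_1.\end{gathered}$$

Each is a subdiagram of an entry in the table. ∎

## 3 Moduli space of Weierstrass models

We write the $K3$ lattice as

$$L=\Gamma_{3,19}=U\oplus E_{10}\oplus E_{10}.$$

As in [1], the three $U$ blocks have null bases $e_i,e^i$, with $i=1$ labelling the first summand. For $x\in E_{10}$, we denote its two copies by $x^{(1)}$ and $x^{(2)}$. An involution of $L$ is *of Enriques type* if it is conjugate to

$$\vartheta:\quad e_1\mapsto-e_1,\qquad e^1\mapsto-e^1,\qquad x^{(1)}\leftrightarrow x^{(2)}.$$

Its invariant lattice is $E_{10}(2)$. A holomorphic involution of a smooth $K3$ surface is free exactly when its action on $L$ is of Enriques type [13, 14].

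Let $X$ be the minimal resolution of $Z$. The exceptional curves $C_i$ are simple roots of $R$. The primitive closure $\bar R\subset L$ contains no further roots, and $G=\bar R/R$. The lattice $T=\langle F,\sigma,R\rangle^\perp$ has signature $(2,18-\operatorname{rk}R)$, so that

$$\ell(\bar R)\le20-\operatorname{rk}R.\tag{1}$$

We use four known facts.

1. A Weierstrass model is determined by its period $\omega$. The connected equisingular family of $Z$ is parametrized by the periods in one component of the period domain of $T$ that are orthogonal to no additional root of $\langle F,\sigma\rangle^\perp$ [10].
2. The shortest representatives of a non-zero element of $G$ have square $-4$. This is the height formula for torsion sections [15].
3. If $\operatorname{rk}R\le16$, then $G$ is cyclic of order at most 6, or $\mathbb Z_2^2$, $\mathbb Z_4\times\mathbb Z_2$ or $\mathbb Z_3^2$. In the last case $R=8A_2$ [9, Sect. 2].
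4. The primitive embedding $\bar R\subset L$ is unique up to isometries of $L$. This follows from [12, Thm. 1.14.4], because the complement is indefinite and, by (1), has rank at least $\ell(\bar R)+2$.

Suppose now that $Z$ has an Enriques involution $\theta$. It lifts to a free involution of $X$ that permutes the $C_i$ and preserves $\bar R$. Since no singular point is fixed, the type is symmetric. We write

$$R=R_0\oplus R_0,\qquad r=\operatorname{rk}R_0.$$

Next, *the Mordell–Weil rank of $Z$ must be positive*. Otherwise the algebraic classes orthogonal to $R$ are spanned by $F$ and $\sigma$. The only effective root in this lattice is $\sigma$. Hence $\theta$ preserves the curve $\sigma\cong\mathbb P^1$ and has a fixed point on it. This excludes $\operatorname{rk}R=18$.

Finally, let $G=0$. Then the invariant part of $R$ is a primitive sublattice $R_0(2)\subset E_{10}(2)$. By Lemma 1, $R_0$ is neither $D_4+2A_2$ nor $2A_3+A_2$.

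Thus (a) implies (c). Both exceptional types do occur as Weierstrass models [9].

## 4 Symmetric embeddings of the collapsed cycles

In this section we prove the following statement.

**Lemma 2.** *If the type of $Z$ satisfies (c), then $H^2(X,\mathbb Z)$ has an involution of Enriques type that permutes the $C_i$ and preserves no component of their diagram.*

By fact 4, one embedding per type suffices. We construct an isometric map $\iota:R_0\to L$ with $\iota(R_0)\perp\vartheta\iota(R_0)$, and write

$$(x;x')=\iota(x)+\vartheta\iota(x'),\qquad x,x'\in R_0\otimes\mathbb Q.$$

We then check that the integral vectors of this form are exactly those of $\bar R$.

We call $G$ *diagonal* if $G=\{(x;x):x\in G_0\}$ for a subgroup $G_0\subset R_0^*/R_0$. By fact 2, every non-zero class in $G_0$ then contains a vector of square $-2$. The overlattice $\bar R_0$ defined by $G_0$ is therefore again a root lattice.

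### 4.1 Cyclic torsion

The diagram involution acts on a cyclic group of order at most 6 by $\pm1$. Every A-D-E diagram has an automorphism that acts as $-1$ on the discriminant group. After changing the identification of the two halves by this automorphism if necessary, we may assume that $G$ is diagonal.

The lattice $\bar R_0\oplus\bar R_0$ contains $\bar R$ with finite index. Its discriminant group is thus a subquotient of that of $\bar R$, and (1) gives $\ell(\bar R_0)\le10-r$.

Suppose that $\bar R_0$ is one of the two exceptions of Lemma 1. Then $G\ne0$ by (c), so $R_0$ is a proper root sublattice of full rank. The only possibility is $R_0=4A_1+2A_2$. The singular fibres would then have total Euler number at least $28>24$. We conclude that $\bar R_0$ embeds primitively into $E_{10}$.

Choose a Wilson line $W\in R_0^*$ such that $x\mapsto W\cdot x \bmod\mathbb Z$ is injective on $G_0$, and set

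$$\iota(x)=x^{(1)}+(W\cdot x)\,e_1.\tag{2}$$

Since $e_1$ is null, this map is isometric and its image is orthogonal to $\vartheta\iota(R_0)$. The vector

$$(x;x')=x^{(1)}+x'^{(2)}+\big(W\cdot(x-x')\big)\,e_1$$

is integral exactly when $x,x'\in\bar R_0$ and $x-x'\in R_0$. These are the vectors of $\bar R$.

### 4.2 Non-cyclic torsion

Let $G=\mathbb Z_3^2\subset\mathbb F_3^8$. By fact 2, each of the four lines in $G$ is annihilated by exactly two coordinates. The coordinates are therefore non-zero on $G$ and agree in pairs up to sign. Hence $G$ can be made diagonal, with $R_0=4A_2$ and $\bar R_0=E_8$.

In the remaining cases the model is

$$y^2=(x-p_1)(x-p_2)(x-p_3)$$

with quartics $p_i$. Put $q_1=p_2-p_3$, and define $q_2,q_3$ cyclically. There are two kinds of singular point.

- If only $q_i$ vanishes, to order $k$, the singularity is $A_{2k-1}$. The two sections $x=p_j$ with $j\ne i$ pass through it.
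- If $q_i$ vanishes to order $k+1$ and the other two quartics vanish to first order, the singularity is $D_{2k+4}$. The three sections give its three non-zero discriminant classes. For $k>0$, the section $x=p_i$ gives the vector class.

The 2-torsion of $G$ is thus fixed by the numbers $k$ attached to each quartic. Suppose that there are $n_A$ points of the first kind and $n_D$ of the second. Then the numbers attached to each quartic add up to $4-n_D$, and $\operatorname{rk}R=24-n_A-2n_D$.

Requiring $R=2R_0$ and $\operatorname{rk}R\le16$ leaves eleven cases. In the table, a star marks a $D_6$ point and zeros are omitted. The last column is explained below.

| | $R_0$ | $q_1$ | $q_2$ | $q_3$ | $\bar R_0$ |
|---|---|---|---|---|---|
| 1 | $6A_1$ | 1111 | 1111 | 1111 | $D_6$ |
| 2 | $A_3+4A_1$ | 22 | 1111 | 1111 | $D_7$ |
| 3 | $2A_3+2A_1$ | 22 | 22 | 1111 | $E_8$ |
| 4 | $D_4+3A_1$ | 11 | 11 | 11 | $E_7$ |
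| 5 | $D_6+2A_1$ | $1^*1^*$ | 11 | 11 | $E_8$ |
| 6 | $2D_4$ | | | | $E_8$ |
| 7 | $A_3+4A_1$ | 211 | 211 | 1111 | $D_5+2A_1$ |
| 8 | $2A_3+2A_1$ | 211 | 211 | 22 | $D_5+A_3$ |
| 9 | $A_5+3A_1$ | 31 | 31 | 1111 | $E_6+2A_1$ |
| 10 | $D_4+A_3+A_1$ | 2 | 2 | 11 | $D_7+A_1$ |
| 11 | $D_6+2A_1$ | $1^*1$ | $1^*1$ | 11 | $E_7+A_1$ |

A section of order four exists exactly when two of the $q_i$ are squares, that is, in row 3. By fact 2, its class generates the discriminant group of each $A_3$ and is non-zero on two of the $A_1$'s.

**Rows 1–6.** We pair equal singularities belonging to the same quartic, and we pair the $D_4$ points. In row 3 we choose the pairing so that it also fixes the class of order four. Then $G$ is diagonal, and $\bar R_0$ is the listed primitive sublattice of $E_8$.

In these cases, and for $8A_2$, the group $G_0$ has two generators. Choose $W^1,W^2\in R_0^*$ that jointly embed $G_0$ into $(\mathbb Q/\mathbb Z)^2$, and set

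$$\iota(x)=x^{(1)}+(W^1\cdot x)\,e_1+(W^2\cdot x)\,(e_2-e_3).\tag{3}$$

The vectors $e_1$ and $e_2-e_3$ are odd under $\vartheta$. They span a primitive null sublattice orthogonal to both $E_8$ blocks. The verification is therefore the same as for (2). For $R_0=2D_4$, this is the form of embedding used in [1].

**Rows 7–11.** Here we exchange the singularities of $q_1$ with those of $q_2$ and pair the remaining ones. We do this in such a way that the classes of the sections $x=p_1$ and $x=p_2$ are interchanged. Then

$$G=\{0,\ (b;b),\ (a+b;a),\ (a;a+b)\}\tag{4}$$

for some $a,b\in R_0^*$ with $2a,2b\in R_0$. The table lists $\bar R_0=R_0+\mathbb Zb$. By Lemma 1 it embeds primitively into $E_{10}$.

Let $\chi:\bar R_0\to\mathbb Z_2$ be the homomorphism with kernel $R_0$. Define an involution of $\bar R_0/2\bar R_0$ by

$$\phi(z)=z+\chi(z)\,2a.$$

It preserves the quadratic form $z^2/2 \bmod2$. Indeed, for $z\notin R_0$ the form changes by

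$$2a^2+2z\cdot a=\big[(z+a)^2+a^2\big]-z^2,$$

which is even because $(z+a;a)$ lies in the even lattice $\bar R$.

By Witt's theorem, $\phi$ extends to an isometry of $E_{10}/2E_{10}$. Every such isometry lifts to some $s\in O(E_{10})$ [12, Thm. 3.6.3]. We set

$$\iota(x)=\tfrac12(x+sx)^{(1)}+\tfrac12(x-sx)^{(2)}.\tag{5}$$

This is integral on $R_0$, and one has $\iota(x)\cdot\iota(x')=x\cdot x'$ and $\iota(x)\cdot\vartheta\iota(x')=0$.

The vector $(x;x')$ is integral exactly when $x\pm x'\in\bar R_0$ and $x+x'\equiv\phi(x-x')$ modulo $2\bar R_0$. Equivalently,

$$x-x'\in\bar R_0,\qquad x'\in\bar R_0+\chi(x-x')\,a.$$

This reproduces (4) and completes the proof of Lemma 2. ∎

## 5 The Enriques involution

Fix any model whose type satisfies (c). Let $\omega_0$ be its period and $F_0$ its fibre, and let $F_0'$ be the sum of its fibre and zero section. Let $\theta$ be the lattice involution of Lemma 2.

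In general $\theta$ does not respect the complex structure. We will keep $\theta$ fixed and move the fibre and the section. The space $V=R^\perp\otimes\mathbb R$ splits into eigenspaces $V_+$ and $V_-$ of $\theta$, with signatures $(1,9-r)$ and $(2,10-r)$.

### 5.1 A criterion

Let $F,F'\in L\cap V$ be null vectors with

$$F\cdot F'=1,\qquad m:=F\cdot\theta F>0.$$

We call a root $\delta\in L$ *separating* if

$$(\delta\cdot F)(\delta\cdot\theta F)\le0\qquad\text{and}\qquad\delta\notin(R+\mathbb ZF)\cup(R+\mathbb Z\,\theta F).$$

**Lemma 3.** *Let $\omega\in V_-\otimes\mathbb C$ be a period orthogonal to $F$ and $F'$, but to no separating root. Then $\omega$ is the period of a Weierstrass model with fibre $F$, zero section $F'-F$ and exceptional curves $C_i$, on which $\theta$ acts as an Enriques involution.*

*Proof.* The class $h=F+\theta F$ is invariant and orthogonal to $\omega$, and $h^2=2m>0$. A root orthogonal to $\omega$ and $h$ satisfies the inequality above. It thus has the form $\rho+\lambda F$ or $\rho+\lambda\theta F$ with $\rho\in R$. Orthogonality to $h$ gives $\lambda=0$.

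Let $\varrho\in R\otimes\mathbb Q$ be the invariant vector with $\varrho\cdot C_i=1$ for all $i$. By surjectivity of the period map [13], there is a marked $K3$ surface with period $\omega$ and Kähler class $h+\epsilon\varrho$ for small $\epsilon>0$. By the Torelli theorem, $\theta$ is induced by a holomorphic involution. This involution is free because $\theta$ is of Enriques type.

The curves orthogonal to the nef class $h$ are the $C_i$. Since $\theta$ permutes them and preserves no connected component, it descends to a free involution of their contraction.

It remains to identify this contraction. A $(-2)$-curve $C$ with $C\cdot F<0$ would have $C\cdot\theta F>0$, since $h$ is nef. It would then be separating. Hence $F$ is nef and defines an elliptic fibration. All algebraic roots orthogonal to $F$ lie in $R+\mathbb ZF$. Each reducible fibre therefore consists of one connected configuration of the $C_i$ and one further component of multiplicity one.

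The root $s=F'-F$ is effective, has $s\cdot F=1$, and meets all vertical curves non-negatively. Write $s=\sigma+D$, with $\sigma$ a section and $D\ge0$ vertical. Then

$$-2=s^2=-2+D\cdot\sigma+D\cdot s.$$

It follows that $D\cdot\sigma=D\cdot s=D^2=0$. Thus $D$ is a multiple of $F$ orthogonal to $\sigma$, so $D=0$. The $C_i$ are therefore exactly the fibre components that miss the section $s$, and their contraction is the Weierstrass model. ∎

### 5.2 Moving the fibre

The classes $F_0$ and $F_0'$ cannot both be invariant, since all products in $E_{10}(2)$ are even. After conjugating $\theta$ by their exchange if necessary, we have $\theta F_0\ne F_0$. We can then choose $\nu\in L\cap V_-$ with

$$\nu^2<0,\qquad c:=\nu\cdot F_0\ne0.$$

We will use only isometries that fix $\nu$. This will bound the denominators in (9) below.

Let $V'=V\cap\nu^\perp$, which has signature $(3,18-2r)$, and let $H=SO_0(V')$. We extend elements of $H$ by the identity on $R$ and $\nu$. Those that preserve $L$ form an arithmetic lattice $\Gamma$ in the simple Lie group $H$.

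Let $w$ be the projection of $F_0$ to $V'$. It has $w^2=-c^2/\nu^2>0$. Adding a multiple of $F_0$ to $\omega_0$, we obtain a period $\Omega_0$ orthogonal to both $\nu$ and $w$.

Since $r\le8$, we can choose:

- $v_+\in V_+$ with $v_+^2=w^2$, orthogonal to no non-zero rational vector of $V_+$;
- $v_-\in V_-\cap V'$ with $v_-^2=-w^2$;
- a period $\Omega\in(V_-\cap V'\cap v_-^\perp)\otimes\mathbb C$ with $\Omega\cdot\bar\Omega=\Omega_0\cdot\bar\Omega_0$.

For a suitable sign of $v_+$, there is an element $g\in H$ with $gw=v_+$ and $g\Omega_0=\Omega$. Let $a_t\in H$ be the boost that multiplies $v_+\pm v_-$ by $e^{\pm t}$ and fixes their orthogonal complement.

By the Howe–Moore theorem [16], $a_t$ is mixing on $H/\Gamma$. In particular, for non-empty open sets $A,B\subset H/\Gamma$, the set $a_tA$ meets $B$ for all large $t$. Applying this to shrinking neighbourhoods of $g\Gamma$ and $\Gamma$, we obtain

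$$\gamma_k=u_k\,a_{t_k}\,g\,u_k'\in\Gamma,\qquad u_k,u_k'\to1,\qquad t_k\to\infty.$$

This way of using mixing follows Eskin and McMullen [17]. The new fibre classes $F_k=\gamma_kF_0$ satisfy

$$2e^{-t_k}F_k\to v_++v_-,\qquad F_k\cdot\nu=c.\tag{6}$$

In particular, $F_k\cdot\theta F_k>0$ for large $k$.

**The periods.** By (6), we can choose periods $\Omega_k\in(V_-\cap V'\cap F_k^\perp)\otimes\mathbb C$ that converge to $\Omega$. We claim that

$$\gamma_k^{-1}\Omega_k\to\Omega_0.\tag{7}$$

The only direction expanded by $a_{-t_k}$ is $v_+-v_-$. Hence

$$a_{-t_k}u_k^{-1}\Omega_k=\Omega+\kappa_k(v_+-v_-)+o(1)$$

for some complex numbers $\kappa_k$. The left side is orthogonal to $gu_k'w=v_++o(1)$. This gives $\kappa_k\,(w^2+o(1))=o(1)$, so $\kappa_k\to0$, and (7) follows.

**The roots.** We next show that *for large $k$, no separating root for $F=F_k$ lies in the span of $R$, $V_+$ and $F$.* Such a root can be written as

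$$\delta=\rho+\xi+\alpha F+\beta\,\theta F,\qquad\rho\in R^*,\quad\xi\in V_+\cap F^\perp,\quad\alpha\beta\le0.$$

In the equation $\rho^2+\xi^2+2\alpha\beta m=-2$, all three terms are non-positive. Therefore

$$|\xi^2|\le2,\qquad|\alpha\beta|\,m\le1.\tag{8}$$

Replacing $\delta$ by $\theta\delta$ if necessary, we assume $|\beta|\le|\alpha|$. Now write

$$\delta=\rho+\zeta+\lambda F,\qquad\zeta=\xi+\beta(F+\theta F)\in V_+,\qquad\lambda=\alpha-\beta.\tag{9}$$

Since $\delta\cdot\nu=\lambda c$ is an integer, $\zeta$ lies in the fixed lattice $(c\det R)^{-1}L$.

The component of $\zeta$ along $F+\theta F$ has square $2m\beta^2\le2$, and its orthogonal component is $\xi$. By (6), the direction of $F+\theta F$ converges to that of the positive vector $v_+$. Thus $\zeta$ is bounded, and it belongs to a finite set independent of $k$.

If $\beta\ne0$, then $\lambda\ne0$, and so $|\alpha|\ge|\lambda|/2\ge1/(2|c|)$. Together with (8), this shows that in every case

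$$|\zeta\cdot F_k|=|\beta|\,m\le2|c|.$$

For each non-zero $\zeta$ in our finite set, however, $\zeta\cdot v_+\ne0$, so that $|\zeta\cdot F_k|\to\infty$ by (6). Hence $\zeta=0$ for large $k$.

In that case $\lambda=\delta\cdot\gamma_kF_0'$ is an integer. Then $\rho$ is a root of $\bar R$ and hence lies in $R$. So $\delta\in R+\mathbb ZF$, and $\delta$ is not separating.

### 5.3 Moving the section

Fix a large $k$, and write $\gamma=\gamma_k$ and $F=F_k$. The rational subspace $Q=V_-\cap F^\perp$ has signature $(2,9-r)$, and $\Omega_k\in Q\otimes\mathbb C$. Its orthogonal complement in $L\otimes\mathbb R$ is the span of $R$, $V_+$ and $F$.

For $\eta\in\gamma T$, the class

$$F'_\eta=\gamma F_0'+\eta-\tfrac12\eta^2F$$

is integral and null, and $F\cdot F'_\eta=1$. The orthogonal projections of these classes to $Q$ form a translate of a lattice of full rank.

Choose a negative vector $n\in Q$ that is almost orthogonal to $\Omega_k$ and is not proportional to a rational vector. Choose $\eta_i$ such that the projection $n_i$ of $F'_{\eta_i}$ stays within bounded distance of $i\,n$. The direction of $n_i$ then converges to that of $n$.

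For large $i$, the space $Q\cap n_i^\perp$ has signature $(2,8-r)$. Its complexification contains a period $\omega_i$ close to $\Omega_k$ that is orthogonal to no non-zero rational vector of $Q\cap n_i^\perp$. For $r=8$ the last condition is automatic. By construction, $\omega_i$ is orthogonal to $F$ and $F'_{\eta_i}$.

Suppose that a separating root is orthogonal to $\omega_i$. Its projection to $Q$ is a multiple of $n_i$, and it is non-zero by Sect. 5.2. The argument leading to (8) shows that the square of this projection is at least $-2$.

Since the directions of the $n_i$ converge to a negative direction, these projections are bounded. They also lie in a fixed lattice, namely the projection of $L$ to $Q$. So there are only finitely many of them. If they occurred for infinitely many $i$, then $n$ would be proportional to a rational vector. Lemma 3 therefore applies for all large $i$.

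Finally, we locate the resulting model in moduli space. The Eichler transvection sending $\gamma F_0'$ to $F'_\eta$ is an isometry of $L$ that fixes $F$ and $R$ and acts trivially on $F^\perp/F$. The period of the model, transported back to $T$, is thus $\gamma^{-1}\omega_i$ modulo $F_0$. By (7), it can be made arbitrarily close to $\omega_0$.

Since $\omega_0$ was arbitrary, *the models with an Enriques involution are dense in the family*. This proves the equivalences in Theorem 1. ∎

## 6 F-theory Limit

### 6.1 The size of the fibre

Let $\theta$ be an Enriques involution of $Z$, and let $j$ be an invariant Kähler class. We write $f=j\cdot F$ and use $j^2=2\operatorname{Vol}(Z)$.

If $\theta F\ne F$, then $h=F+\theta F$ is a positive vector of $E_{10}(2)$, so that $h^2\ge4$. The Hodge index theorem gives $4f^2=(j\cdot h)^2\ge4j^2$, that is,

$$f^2\ge2\operatorname{Vol}(Z).\tag{10}$$

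A Kähler class $j=bF+f\sigma$ has $b>2f>0$. Hence $j^2=2f(b-f)>f^2$, which violates (10). If $j$ were invariant, $\theta$ would fix $F$, and therefore also $\sigma$. This is impossible for a free involution. We have proved Theorem 2(a).

### 6.2 Involutions that preserve the fibration

The form of these involutions is due to [5, 6]. We recall it and then determine when they exist on the singular surface.

If $\theta$ acted trivially on the base, it would act on the smooth fibres by translations and preserve $\omega=dt\wedge dx/y$. Since an Enriques involution reverses $\omega$, we may assume that it acts on the base as $t\mapsto-t$.

The section $\theta(\sigma)$ avoids the singularities, so translation by it is an automorphism of $Z$. Removing this translation leaves a map $(t,x,y)\mapsto(-t,\mu^2x,\mu^3y)$. It reverses $\omega$ only if $\mu=1$. Thus $f_8$ and $g_{12}$ are even, and $Z$ is the base change $s=t^2$ of a rational surface

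$$S:\quad y^2=x^3+f_4(s)\,x+g_6(s).$$

In terms of the group law on the fibres,

$$\theta(t,z)=\big(-t,\ z+P(t)\big),\qquad P(-t)=-P(t),\tag{11}$$

where the section $P$ avoids the singularities of $Z$. This involution is free exactly when the fibres over $0$ and $\infty$ are smooth and $P$ is non-zero on both.

Torsion sections are determined by their values on the smooth fibre at $t=0$. They are therefore all pulled back from $S$. The type of $Z$ is thus the diagonal double of the type $(R_0,G_0)$ of $S$. By Oguiso and Shioda [18], there are 74 such types.

Conversely, take any $S$ with smooth fibres at $0$ and $\infty$. Its quadratic twist

$$Z':\quad y^2=x^3+s^2f_4\,x+s^3g_6$$

is a Weierstrass $K3$ surface with singularities $R'=R_0+2D_4$. A section $P$ of the required kind is the same as a section of $Z'$ whose class in $R'^*/R'$ is $(0,d_0,d_\infty)$ with $d_0,d_\infty\ne0$ [6, Sect. 3].

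The torsion group $G'$ of $Z'$ injects into the discriminant group of each $D_4$. If $G'\ne0$, let $d_0$ and $d_\infty$ be the images of one non-zero element. Otherwise choose any non-zero $d_0$ and $d_\infty$. Two non-zero classes of $D_4$ have product $0$ modulo $\mathbb Z$ if they are equal, and $\frac12$ otherwise. Hence $(0,d_0,d_\infty)$ is orthogonal to $G'$.

By unimodularity, some vector $p\in\langle F,\sigma\rangle^\perp\subset L$ projects to this class. We may add to $p$ any vector of the lattice $T'$ of $Z'$, which has signature $(2,10-r)$. As in Sect. 5.3, the periods orthogonal to one of these vectors are dense. At such a period, the divisor class $\sigma+p$ determines the required section.

Every equisingular deformation of $Z'$ keeps its two $I_0^*$ fibres. It is therefore again the twist of a rational surface of the same type. This proves Theorem 2(b).

For the involution (11), the class

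$$j=bF+\tfrac f2\,(\sigma+\theta\sigma),\qquad b>f>0,$$

is an invariant Kähler class on $Z$. Thus *in 74 families the Enriques symmetry can be kept all the way to the F-theory limit, with the non-abelian gauge group unbroken*. In the other 48 families, every invariant Kähler class obeys (10). An example is $\mathfrak{su}(7)^2\oplus\mathfrak{su}(3)^2$, since $A_6+A_2$ embeds into $E_{10}$ but not into $E_8$.

### 6.3 Constant $\tau$

The model studied in [1] is

$$y^2=x^3+\alpha_1h^2x+\alpha_2h^3,$$

where $h(t)$ is a quartic with simple zeros. Its resolution is the Kummer surface of $E_b\times E_f$. Here $E_f$ is the fibre, and $E_b$ is the double cover of the base branched at $h=0$.

Sections correspond to odd maps $E_b\to E_f$. If the two curves are not isogenous, the Mordell–Weil rank is zero. By Sect. 3 there is then no Enriques involution, in agreement with [1].

If they are isogenous, divide an isogeny by 2 as often as possible. This gives $\psi:E_b\to E_f$ and a point $a\in E_b$ of order two with $\psi(a)\ne0$. Consider the involution

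$$(u,v)\mapsto\big(u+a,\ 2\psi(u)-v\big).$$

It commutes with $-1$. A fixed point on the quotient would require $2u=a$ and $2\psi(u)=\psi(a)=0$, so it acts freely there. On points of order dividing two it acts as $(u,v)\mapsto(u+a,v)$. It therefore permutes the four $D_4$ configurations and descends to $Z$.

We conclude that *the $D_4^{\oplus4}$ model has an Enriques involution if and only if $E_b$ and $E_f$ are isogenous.*

For an explicit example, take $A\ne\pm2$ and

$$h=t^4+At^2+1,\qquad y^2=x\,\big(x-(A+2)h\big)\big(x-(A-2)h\big).$$

The identities $h-(A\mp2)t^2=(t^2\pm1)^2$ show that

$$P=\big((A^2-4)\,t^2,\ (A^2-4)\,t\,(t^4-1)\big)$$

is a section. It misses the four points $x=y=h=0$ and satisfies $P(-t)=-P(t)$. Over $0$ and $\infty$ it is a non-zero point of order two. Hence (11) is an Enriques involution of this standard Weierstrass model.

The argument in [1] misses these models because it tests the section class $\sigma=e_2-e^2-e^3$, for which $\sigma-\vartheta\sigma$ is null. For other section classes this difference has negative square, and an odd period orthogonal to it exists.

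## 7 Conclusions and Outlook

We have classified the equisingular families of Weierstrass $K3$ surfaces that meet the Enriques locus. Up to rank 16, the zero section causes no obstruction at the level of families. Whenever an involution of Enriques type exchanges two halves of the collapsed cycles, it can be made holomorphic on a dense set of models. What the Weierstrass form does restrict is the invariant Kähler class.

For the quotients $(K3\times K3)/\mathbb Z_2$ proposed in [1], the 74 families of Sect. 6.2 provide standard Weierstrass descriptions at finite fibre volume. It would be interesting to see whether fluxes can stabilize the complex structure on the loci where the required extra section exists.

## A The 122 types

By Sect. 4, the types satisfying (c) fall into four classes.

**(i) Trivial torsion: 78 types.** Here $R_0$ is a subdiagram of $E_{10}$ of rank $r\le8$. By Lemma 1, the numbers of such diagrams for $r=0,\dots,8$ are

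$$1,\ 1,\ 2,\ 3,\ 6,\ 9,\ 15,\ 20,\ 21.$$

All of them occur, since $R_0\oplus R_0$ is primitive in $E_{10}\oplus E_{10}\cong\langle F,\sigma\rangle^\perp$.

**(ii) Non-trivial diagonal torsion, with $\bar R_0$ a subdiagram of $E_8$: 33 types.** The list of [18] contains every root sublattice of $E_8$ except $7A_1$, $8A_1$ and $D_4+4A_1$. The doubles of these three have Euler number greater than 24. Of the 74 entries, 33 have non-trivial torsion. All of them occur by base change.

**(iii) Rows 7–11 of Sect. 4.2: 5 types.** Rows 7, 9, 10 and 11 are realized by general $q_1$ and $q_2$ with the stated zeros. For row 8, take a general quartic $p$ and two critical values $\lambda_1,\lambda_2\in\mathbb C$ of $p/t^2$. Then set $q_1=p-\lambda_1t^2$ and $q_2=\lambda_2t^2-p$.

**(iv) Non-trivial cyclic torsion, with $\bar R_0$ not a subdiagram of $E_8$: 6 types.** Since $\bar R_0$ has a proper root sublattice of full rank, it contains a component of type D or E. The possibilities are

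$$\begin{gathered}D_4+2A_1,\quad D_4+A_3,\quad D_4+A_2+A_1,\quad D_5+2A_1,\quad D_6+A_1,\quad D_4+A_4,\quad D_5+A_3,\\ D_5+A_2+A_1,\quad D_6+A_2,\quad D_7+A_1,\quad D_8,\quad E_6+2A_1,\quad E_6+A_2,\quad E_7+A_1.\end{gathered}$$

The sublattice $R_0$ is left unbroken by a single Wilson line. It is thus obtained by deleting one node from the extended diagram of that component.

For cyclic $G$ we have $\ell(\bar R)\ge\ell(R)-2$, so (1) requires $\ell(R_0)\le11-r$. Seven cases satisfy this bound. One of them is $3A_2+2A_1\subset E_6+2A_1$, whose double has Euler number at least 26. The other six are:

| $R_0$ | $\bar R_0$ | $G$ |
|---|---|---|
| $2A_3+A_1$ | $D_6+A_1$ | $\mathbb Z_2$ |
| $2A_3+A_2$ | $D_6+A_2$ | $\mathbb Z_2$ |
| $D_5+A_3$ | $D_8$ | $\mathbb Z_2$ |
| $A_7+A_1$ | $E_7+A_1$ | $\mathbb Z_2$ |
| $A_5+A_2+A_1$ | $E_6+A_2$ | $\mathbb Z_2$ |
| $A_5+A_2+A_1$ | $E_7+A_1$ | $\mathbb Z_3$ |

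The last five pairs $(2R_0,G)$ appear in the list of [9]. For them, fact 2 determines the subgroup $G$ up to diagram automorphisms. The first type is obtained from the second by removing one node from each $A_2$.

This gives $78+33+5+6=122$ types. Each forms a single connected family by [10, Cor. 1.5]. Besides the 78 lattices $R_0$ of class (i), the following ten appear:

$$\begin{gathered}6A_1,\quad A_3+4A_1,\quad D_4+3A_1,\quad 2D_4,\quad D_6+2A_1,\quad 2A_3+2A_1,\\ 4A_2,\quad A_5+3A_1,\quad D_4+A_3+A_1,\quad 2A_3+A_2.\end{gathered}$$

There are thus 88 root lattices in total.
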